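\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mbo}{\mathbb{O}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\PE}{PE}
\DeclareMathOperator{\ch}{ch}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{center}
{\LARGE\bf Which exceptional $W$-algebras of exceptional type are principal?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract.} Setting aside extensions of Virasoro minimal models, we show that exactly twelve exceptional $W$-algebras attached to non-principal orbits in exceptional simple Lie algebras are isomorphic to principal ones. In particular we prove the isomorphism $W(E_8(a_1),31/28)\cong W(F_4,14/13)$ conjectured by van Ekeren and Nakatsuka.

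\section{Introduction}

This note settles a conjecture of van Ekeren and Nakatsuka \cite{EN} and completes the list of isomorphisms to which it belongs.

Let $\g$ be a simple Lie algebra and $k=-h^\vee+p/u$ an admissible level. We write $W(\mbo,p/u)$ for the simple $W$-algebra of level $k$ attached to a nilpotent orbit $\mbo$. Orbits are named by their Bala--Carter labels, so that $W(\g,p/u)$ refers to the principal orbit. The denominator $u$ singles out an orbit $\mbo_u$, and the algebras $W(\mbo_u,p/u)$ are called exceptional. They are lisse and rational \cite{A15,AE,McRae}. All isomorphisms below preserve conformal vectors.

\begin{thm}\label{main}
Let $\g$ be of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, and let $V=W(\mbo_u,p/u)$ with $\mbo_u$ not principal. Suppose that the conformal vector of $V$ does not generate a Virasoro minimal model (the trivial one included). Then $V$ is isomorphic to an exceptional principal $W$-algebra $V'$, of any type, if and only if it occurs in the following list.
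\[
\begin{array}{rlcc}
&\qquad\qquad V\cong V'&c&g\\ \hline
(1)&W(E_7(a_1),19/16)\cong W(B_3,8/7)&-135/8&9/8\\
(2)&W(E_7(a_1),18/17)\cong W(G_2,4/17)&-1420/17&20/17\\
(3)&W(E_8(a_1),31/27)\cong W(G_2,9/7)&-590/9&10/9\\
(4)&W(E_8(a_1),31/28)\cong W(F_4,14/13)&-830/7&10/7\\
(5)&W(E_8(a_1),34/25)\cong W(F_4,10/17)&-1886/85&106/85\\
(6)&W(E_8(a_1),35/24)\cong W(E_8,31/35)&-712/7&8/7\\
(7)&W(E_8(a_2),30/23)\cong W(E_7,18/23)&-3164/23&28/23\\
(8)&W(E_8(a_2),31/22)\cong W(B_2,3/11)&-444/11&12/11\\
(9)&W(E_8(a_4),30/17)\cong W(E_6,12/17)&-1848/17&24/17\\
(10)&W(E_8(a_4),31/16)\cong W(A_2,3/8)&-23&1\\
(11)&W(E_8(a_6),30/11)\cong W(D_4,6/11)&-656/11&16/11\\
(12)&W(F_4(a_1),9/11)\cong W(A_2,3/11)&-490/11&14/11
\end{array}
\]
Here $c$ is the central charge and $g$ the asymptotic growth.
\end{thm}

Isomorphisms (1)--(3) are the main theorem of \cite{EN}, and we do not reprove them. Number (4) is conjectured there, the obstacle being the size of the OPE computation. Numbers (7), (9), (11) and (12) are at boundary levels, where Xie and Yan \cite{XY} predicted from characters that almost all lisse $W$-algebras are principal. We have not found (5), (6), (8), (10) or the completeness statement in the literature, although the central charges of (6)--(8) are familiar from the study of $W$-algebras with two generators \cite{B+,KaW}. Many of the minimal model extensions that we set aside are identified in \cite{AE,AEM}. We do not treat isomorphisms between two non-principal $W$-algebras.

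From \cite{EN} we take the idea of reading off the primary vectors of low weight from the character. We then impose crossing symmetry of four-point functions instead of solving for the whole OPE. This method goes back to \cite{BPZ} and was applied to $W$-algebras in \cite{Bou,FS}. For (4) it leaves three equations. We must also know that certain normally ordered products do not vanish, and we prove this by finding a prime in the denominator of a matrix element. Where the characters are not known far enough we compare asymptotics, following \cite{AEM}.

\section{Background}

\subsection{Vertex algebras}

In Sections 2.1--2.3 a vertex algebra is conformal, of the form $V=\C\vac\oplus\bigoplus_{n\ge2}V_n$, with character $\chi_V=\sum\dim V_n\,q^n$. It has a unique invariant bilinear form with $\langle\vac,\vac\rangle=1$, which is nondegenerate if $V$ is simple \cite{Li}. We write $P_n\subset V_n$, $n>0$, for the space of Virasoro primary vectors.

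\begin{lem}\label{ope}
Let $V'$ be simple and strongly generated by $L$ and a set of homogeneous vectors. Suppose that $V$ contains vectors of the same weights whose $\lambda$-brackets, with each other and with $L$, are given by the same normally ordered polynomials. Then $V'$ is a quotient of the subalgebra $U\subset V$ generated by these vectors and $L$.
\end{lem}

\begin{proof}
For a word $X$ in the modes of the generators put $\omega(X)=\langle\vac,X\vac\rangle$. Give each mode the weight of its generator as degree. The commutator of two modes is a locally finite sum of words of smaller degree, by the same formula in $V$ and $V'$. Moving annihilating modes to the right, we see by induction on degree that $\omega$ is the same for both algebras. If $X\vac=0$ in $V$, then $\omega(YX)=0$ for all $Y$, so $X\vac=0$ in $V'$. Thus $X\vac\mapsto X\vac$ is a well defined surjection.
\end{proof}

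\subsection{Representation theory of the Virasoro Lie algebra}

Let $M(c,h)$ and $V(c)$ be the Verma and vacuum modules. Put
\[
c=13-6(t+t^{-1}),\qquad h_{r,s}=\frac{(rt-s)^2-(t-1)^2}{4t},\qquad c_{\mu,\nu}=1-\frac{6(\mu-\nu)^2}{\mu\nu}.
\]
Up to a constant, the Gram determinant of $M(c,h)$ at level $l$ is a product of powers of $h-h_{r,s}$ with $rs\le l$ \cite{IK}. That of $V(c)$ is a product of powers of $c-c_{\mu,\nu}$, with $\mu,\nu\ge2$ coprime and $(\mu-1)(\nu-1)\le l$, the exponent being $1$ in case of equality \cite{GK}. We only use levels $l\le30$ and primes $\wp>300$, so the constants are $\wp$-adic units.

In cases (4)--(12) the number $t$ is irrational. Hence $V(c)$ is irreducible, and for integral $h>0$ the module $M(c,h)$ has a singular vector only if $h=(r^2-1)(1-c)/24$, at level $r^2$. Such vectors have weight greater than $30$, except in case (10), where we stay below weight $7$. In the range we use, a simple $V$ is therefore the orthogonal sum of $V(c)$ and Verma modules generated by the $P_n$, and
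\[
\Pi_V:=\sum_n\dim P_n\,q^n=\chi_V\prod_{n\ge1}(1-q^n)-1+q .
\]

The matrix elements of a primary field of weight $\D$, applied to a primary vector of weight $\D'$, are given by the linear form on $M(c,h)$
\[
\Gamma_{\D\D'}(L_{-k_1}\cdots L_{-k_l}v)=\prod_i\Big(h+k_i\D-\D'+\sum_{j>i}k_j\Big).
\]
If $\{x_i\}$ is a basis of the quasi-primary vectors of level $l$, with inverse Gram matrix $G^{ij}$, we put $b^h_l(\D\D';\D''\D''')=\sum\Gamma_{\D\D'}(x_i)G^{ij}\Gamma_{\D''\D'''}(x_j)$. For $h=0$ we use $V(c)$. Thus $b_0^h=1$ and $b_1^h=0$. At level $2$ there is one quasi-primary vector, for which
\[
\Gamma_{\D\D'}=\frac{(2h+1)(\D+\D')+h(h-1)-3(\D-\D')^2}{2(2h+1)},\qquad G_{11}=\frac c2+\frac{h(8h-5)}{2h+1}.
\]
We record the other values needed. None involves a Gram matrix larger than $2\times2$. Write
\begin{gather*}
D=(13c+516)(c+2)(c+47),\qquad D'=(17c+944)(95c+434)(c+63),\\
\Lambda=c(2c-1)(5c+22)(7c+68).
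\end{gather*}
Then
{\small
\begin{gather*}
b^6_3(68;68)=\frac{968}{21(7c+68)},\qquad b^8_3(68;68)=\frac{361}{30(3c+46)},\\
b^6_4(66;66)=\frac{9(507c^2+1411618c+4106408)}{170D},\quad
b^6_4(66;68)=\frac{8(403c^2+925082c+2544702)}{85D},\\
b^6_4(68;68)=\frac{32(3844c^2+7285091c+19079781)}{2295D},\\
b^6_5(68;68)=\frac{836}{195(2c-1)}-\frac{247}{1500}\,b^6_2(68;68)+\frac{185983}{67925}\,b^6_3(68;68),\\
b^8_4(88;88)=\frac{32(1288243c^2+6362228971c+35388154431)}{6783D'},\\
b^0_4(66;88)=\frac{122016}{5c(5c+22)},\qquad b^0_6(66;88)=\frac{80(1921c^2+3243930c+467816)}{21\Lambda}.
\end{gather*}}

\begin{lem}\label{pole}
Let $c\equiv c_0\bmod\wp$. Suppose that, modulo $\wp$, the Gram determinants below level $l$ do not vanish at $c_0$, while that at level $l$ has a simple root there. Let $\xi$ be a $\wp$-integral singular vector of level $l$ for the central charge $c_0$. If $\Gamma_{\D\D'}(\xi)$ and $\Gamma_{\D''\D'''}(\xi)$ are $\wp$-adic units, then $b^h_l(\D\D';\D''\D''')$ is not $\wp$-integral.
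\end{lem}

\begin{proof}
Modulo $\wp$ the Gram matrix $G$ of the whole level $l$ subspace has corank one, with kernel spanned by $\xi$. So it splits over $\mathbb Z_{(\wp)}$ into a unimodular block and a $1\times1$ block $\lambda\equiv0$, the latter on a vector congruent to $\xi$. Hence $\Gamma_{\D\D'}G^{-1}\Gamma_{\D''\D'''}$ is an integer of $\mathbb Z_{(\wp)}$ plus a unit divided by $\lambda$. It differs from $b^h_l$ by a $\wp$-integral combination of the $b^h_j$ with $j<l$, and these are $\wp$-integral.
\end{proof}

\subsection{Four-point functions}

For primary vectors $a,b,v$ let $C_{vab}=\langle v,a_{(j)}b\rangle$, with $j$ dictated by the weights. It is symmetric if all three weights are even, and $C_{vaa}=0$ if $v$ has odd weight. For primary $a_i$ of weight $\D_i$ the function $F(z)=\langle a_4,Y(a_3,1)Y(a_2,z)a_1\rangle$ is rational, with poles only at $0,1,\infty$. We expand it as
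\[
(-1)^{\D_3}z^{\D_1+\D_2}F(z)=\sum_h\sigma_h\,z^h\,{}_2F_1(h+\D_2-\D_1,h+\D_3-\D_4;2h;z).
\]
Let $v$ run over $\vac$ and orthonormal bases of the $P_h$. Then $v$ contributes
\[
C_{va_2a_1}C_{va_3a_4}\,b^h_l(\D_2\D_1;\D_3\D_4)
\]
to $\sigma_{h+l}$. By locality there are similar expansions at $1$ and $\infty$, with the $a_i$ permuted.

\begin{lem}\label{count}
Suppose that two four-point functions with the same weights have the same coefficients $\sigma_h$ for $h<m_0$, $h<m_1$ and $h<m_\infty$ in the three expansions. If $m_0+m_1+m_\infty>\sum\D_i$, they are equal.
\end{lem}

\begin{proof}
The orders of their difference at $0,1,\infty$ are at least $m_0-\D_1-\D_2$, $m_1-\D_2-\D_3$ and $m_\infty+\D_2-\D_4$. These have positive sum.
\end{proof}

Put $y=z^2/(1-z)$, so that
\[
z^h{}_2F_1(h,h-\delta;2h;z)=(1-z)^{\delta/2}y^{h/2}\,{}_2F_1\big(\tfrac{h+\delta}2,\tfrac{h-\delta}2;h+\tfrac12;-\tfrac y4\big).
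\]
If all the $a_i$ are equal, of weight $\D$, then $(z(1-z))^{2\D}F$ is a symmetric form of degree $4\D$ in $z$, $1-z$, $-1$. Equivalently,
\begin{equation}\label{span}
z^{2\D}F\in\operatorname{span}\{y^j(1+y)^{2\D-3j}\mid 0\le j\le2\D/3\}.
\end{equation}
Comparing coefficients, we find that for $\D=4,6,8$ respectively
\begin{equation}\label{cross}
\sigma_6-\tfrac{20}9\sigma_4,\qquad \sigma_{10}-\tfrac8{17}\sigma_8-\tfrac{189}{65}\sigma_6,\qquad \sigma_{12}-\tfrac{67}{42}\sigma_{10}-\tfrac{444}{323}\sigma_8
\end{equation}
is a fixed linear combination of the $\sigma_h$ with $h<\D$.

\subsection{Nilpotent orbits and affine $W$-algebras}

Let $f\in\mbo$, let $2x$ be the neutral element of an $\mathfrak{sl}_2$-triple through $f$, and let $\g_j$ be the eigenspaces of $\operatorname{ad}x$. The universal $W$-algebra $\wt V$ is freely strongly generated in weights $\D_i$, one for each summand of $\g$ of dimension $2\D_i-1$ under this $\mathfrak{sl}_2$ \cite{KW04}. With $e(q)=\sum q^{\D_i}$ and $\PE[\sum a_nq^n]=\prod(1-q^n)^{-a_n}$, its character is $\wt\chi=\PE[e(q)/(1-q)]$. For a principal orbit the $\D_i$ are the degrees of $\g$. The central charge is
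\[
c=c_1-12|\rho|^2u/p-12|x|^2p/u,
\]
with $c_1$ depending only on $\mbo$. We take the orbits $\mbo_u$ from \cite{A15} and the $\D_i$ from \cite{Law}. The most important cases for us are the following, where exponents denote multiplicities.
{\small
\begin{equation}\label{orbits}
\begin{array}{lllcc}
\mbo&u&\D_i&c_1&12|x|^2\\ \hline
F_4(a_1)&9,11,12,14,16&2,3,4,6^2,8&822&360\\
E_6(a_1)&9\text{--}11&2,3,4,5,6^2,8,9&1376&504\\
E_7(a_1)&14\text{--}17&2,4,6^2,8,9,10,12,14&3645&1386\\
E_8(a_1)&24\text{--}29&2,6,8,10,12,14,15,18,20,24&11650&4560\\
E_8(a_2)&20\text{--}23&2,4,6,8,9,10,12^2,14,15,18,20&9636&3120\\
E_8(a_4)&15\text{--}17&2,3,4,5,6^2,8^3,9,10^2,12^2,14,15&7072&1680\\
E_8(a_6)&10,11&2^3,3,4^5,5^3,6^3,7^3,8^3,9,10^2&4632&720
\end{array}
\end{equation}}

Let $r^\vee$ be the lacety and $h_\g$ the Coxeter number. If $(u,r^\vee)=1$ we call the level principal and put $(n,\vartheta,u^*)=(p-h^\vee+1,\theta,u)$. Otherwise we put $(n,\vartheta,u^*)=(p-h_\g+1,\theta_s,u/r^\vee)$. Here $\theta$ and $\theta_s$ are the highest root and the highest short root. For $\mbo=\mbo_u$ we set
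\[
m=u^*-(\vartheta,x)>0,\qquad N=nm .
\]
The Drinfeld--Sokolov reduction $H$ of $L_k(\g)$ is a nonzero quotient of $\wt V$, and its character is computed by the Euler--Poincar\'e principle \cite{A15}. If $\mbo$ is even then $H$ is the simple quotient $V$ \cite{A07,AE}. Grouping the Kac--Wakimoto formula \cite{KW88} by cosets of the finite Weyl group gives
\begin{equation}\label{first}
\chi_H/\wt\chi=1-q^{nu^*}\ch_{n\vartheta}(q^{-x})+O(q^{N+m}),
\end{equation}
where $\ch_\lambda$ is the irreducible character of $\g$. So the kernel of $\wt V\to H$ begins in weight $N$. Suppose that $\vartheta$ is orthogonal to the roots of $\g_0$, as it is for principal orbits and for the first six orbits in \eqref{orbits}. Then the kernel has dimension one in weight $N$, and the error in \eqref{first} is $O(q^{N+m+1})$.

The growth $g$ of $H$ is defined by $\log\chi_H(e^{-2\pi\varepsilon})\sim\pi g/12\varepsilon$ as $\varepsilon\to0^+$. By \cite{KW08,AEM} it is
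\begin{equation}\label{growth}
g=\dim\g^f-12|\rho|^2/pu
\end{equation}
at principal levels. At the other levels $\rho$ is replaced by $\rho^\vee$. These formulas give the values of $c$ and $g$ in Theorem \ref{main}, for both sides.

\section{Character formulas}

In this section the orbit is even and the level is principal. Put $E=\sum_j\dim\g_j\,q^{u-j}$, and grade the integrable module $L_{n-1}(\g)$ by $\deg(at^{-s})=us-j$ for $a\in\g_j$. The Kac--Wakimoto formula takes the form
\begin{equation}\label{char}
\chi_V=\wt\chi\,\PE\Big[\frac{-E}{1-q^u}\Big]\ch L_{n-1}(\g)=\PE\Big[\frac{e(q)-q^{u+1}e(q^{-1})}{(1-q)(1-q^u)}\Big]\ch L_{n-1}(\g).
\end{equation}

\subsection{Boundary admissible levels}

For $n=1$ formula \eqref{char} is a product \cite{KW17}. In cases (7), (9), (11), (12) the numerator $e(q)-q^{u+1}e(q^{-1})$ is the same for $V$ and $V'$, so $\chi_V=\chi_{V'}$. We obtain
\[
\begin{array}{rll}
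&\text{numerator}&\Pi_V=\Pi_{V'}\\ \hline
(7)&q^2+q^8-q^{16}-q^{22}&q^8+q^{18}+O(q^{19})\\
(9)&q^2+q^5+q^8-q^{10}-q^{13}-q^{16}&q^5+q^8+q^{12}+O(q^{13})\\
(11)&q^2+2q^4-2q^8-q^{10}&2q^4+O(q^8)\\
(12)&q^2+q^3-q^9-q^{10}&q^3+O(q^5)
\end{array}
\]

\subsection{Other character computations}

By \eqref{first}, in case (8) both $\Pi_V$ and $\Pi_{V'}$ are $q^4+O(q^7)$, and in case (10) both are $q^3+O(q^5)$. For the subregular orbits we need a little more. Let $S_j$ be the character of the $j$th symmetric power of a graded space with character $E$.

\begin{lem}\label{sym}
Let $\mbo=E_7(a_1)$ and $d_0=8$, or $\mbo=E_8(a_1)$ and $d_0=10$. Then
\[
\chi_V\equiv\wt\chi\,\PE[-E]\sum_{j<n}S_j\pmod{q^{\min(u,N+d_0)}}.
\]
\end{lem}

\begin{proof}
In degree less than $u$ only $\g t^{-1}$ contributes to $V^{n-1}(\g)$. The maximal ideal is generated by the summand of highest weight $n\theta$ in $S^n(\g t^{-1})$. By Kostant's theorem its complement is the degree $n$ part of the ideal generated by the complement of the summand $2\theta$ in $S^2\g$. The top eigenvalue of $x$ on the latter complement is $18=26-8$, respectively $36=46-10$. So the summand $n\theta$ is all of $S^n(\g t^{-1})$ in degree less than $N+d_0$. In that range the factors of a monomial of length at least $n$ commute, because $d_0<(\theta,x)$. Hence the maximal ideal is spanned there by the monomials of length at least $n$, and we apply \eqref{char}.
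\end{proof}

For $E_8(a_1)$ we have $E=q^m(1+q+q^2+q^3+2q^4+2q^5+3q^6+3q^7+3q^8+\cdots)$. Modulo $q^{15}$ the lemma gives
\[
\wt\chi-\chi_V\equiv\begin{cases}q^{10}+q^{11}+3q^{12}+4q^{13}+9q^{14}&\text{in (4), (5)},\\
q^6+q^7+2q^8+3q^9+6q^{10}+8q^{11}+15q^{12}+20q^{13}+34q^{14}&\text{in (6)}.\end{cases}
\]
For $V'$ in cases (4) and (5), formula \eqref{first} reads $1-q^{12}-q^{13}-2q^{14}+O(q^{15})$. Thus
\begin{equation}\label{PiF4}
\Pi_V\equiv\Pi_{V'}\equiv q^6+q^8+q^{12}+q^{14}\pmod{q^{15}}\qquad\text{in cases (4), (5)}.
\end{equation}
In case (4) the expansions in \cite[Sections 3.2 and 3.3]{EN} show moreover that $\chi_V\equiv\chi_{V'}\bmod q^{25}$.

In case (6) we get $\Pi_V=q^8+O(q^{15})$. For $V'$ we use the Frenkel--Kac isomorphism, as in \cite{EN}. Modulo $q^{35}$ it gives $\ch L_1(E_8)\equiv\Theta=\sum_\alpha q^{35|\alpha|^2/2-(\alpha,\rho)}$, summed over the root lattice. Up to order $q^{30}$ the nonzero contributors are the roots and the vectors of norm $4$ and heights $46,\dots,40$. The latter number $1,1,1,1,2,2,3$. Hence, modulo $q^{31}$,
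\begin{gather*}
(1-q)\Theta\equiv1-q+q^6+q^{12}+q^{16}+q^{18}+q^{22}+2q^{24}+2q^{28}+q^{30},\\
\chi_{V'}\prod_j(1-q^j)\equiv(1-q)\Theta\,\frac{(1-q^6)(1-q^7)(1-q^{28})(1-q^{29})}{(1-q^{14})(1-q^{15})(1-q^{20})(1-q^{21})}.
\end{gather*}
Therefore
\begin{equation}\label{PiE8}
\Pi_{V'}=q^8+q^{20}+q^{24}+q^{28}+q^{30}+O(q^{31})\qquad\text{in case (6)}.
\end{equation}

\subsection{Asymptotics}

Write $[j]_p=2\sin(\pi j/p)$ and let $\ell$ be the rank. With $P$ and $Q^\vee$ the weight and coroot lattices, put
\[
\mathsf a_p(\g)=|P/Q^\vee|^{-1/2}p^{-\ell/2}\prod_{\alpha>0}[(\rho,\alpha)]_p,\qquad
\mathsf b_u(\mbo)=u^{-\dim\g_0/2}\prod_{j>0}[j]_u^{\dim\g_j}.
\]
For $q=e^{-2\pi\varepsilon}$ and $\varepsilon\to0^+$ we have
\[
q^{-c/24}\chi_V=e^{\pi g/12\varepsilon}\big(\mathsf a_p\mathsf b_u+O(e^{-\pi\delta/12\varepsilon})\big),\qquad\delta=\min(24,12\kappa/pu),
\]
where $\kappa$ is the least value of $(\lambda,\lambda+2\rho)$ on nonzero dominant integral weights. The main term is computed in \cite{KW08,AEM}, and the same computation gives the error. Indeed the character is $\eta^{-\dim\g_0}$ times a theta series with harmonic coefficients. After Poisson summation the term indexed by $\nu\in P$ carries the factors $e^{-\pi|\nu|^2/pu\varepsilon}$ and $\sum_w\det(w)e^{2\pi i(w\rho,\nu)/p}$, so only regular $\nu$ contribute.

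\begin{lem}\label{asym}
In cases \textup{(5), (6), (8), (10)} we have $\chi_V-\chi_{V'}=O(e^{\pi g_1/12\varepsilon})$ for some $g_1<1$.
\end{lem}

\begin{proof}
We have $\kappa=60,12,5/2,8/3$ for $E_8,F_4,B_2,A_2$, so $g-\delta<1$ for all eight algebras. It remains to compare the main terms. Using $[j]_p=[p-j]_p$, $\prod_{j=1}^{p-1}[j]_p=p$ and $[j]_{2p}[p-j]_{2p}=[j]_p$, we find
\begin{align*}
&(5)&&\mathsf a_{34}(E_8)=\mathsf b_{17}(F_4)=\frac{[1]_{17}}{\sqrt{17}\,[8]_{17}},&&\mathsf b_{25}(E_8(a_1))=\mathsf a_{10}(F_4)=\frac1{[2]_5},\\
&(6)&&\mathsf a_{35}(E_8)=\mathsf b_{35}(E_8),&&\mathsf b_{24}(E_8(a_1))=\mathsf a_{31}(E_8)=1,\\
&(8)&&\mathsf a_{31}(E_8)=\mathsf a_3(B_2)=1,&&\mathsf b_{22}(E_8(a_2))=\mathsf b_{11}(B_2)=\frac{[1]_{11}}{\sqrt{11}\,[4]_{11}[5]_{11}},\\
&(10)&&\mathsf a_{31}(E_8)=\mathsf a_3(A_2)=1,&&\mathsf b_{16}(E_8(a_4))=\mathsf b_8(A_2)=\frac{\sqrt2-1}4.\qedhere
\end{align*}
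\end{proof}

\section{Isomorphisms}

In each of the cases (4)--(12) we choose orthonormal sets of primary vectors in $V$ and in $V'$, both denoted $\mathcal S$. Their weights are
\[
6,8\ \text{in (4), (5)};\quad 8\ \text{in (6), (7)};\quad 4\ \text{in (8)};\quad 5,8\ \text{in (9)};\quad 3\ \text{in (10), (12)};\quad 4,4\ \text{in (11)}.
\]

\begin{prop}\label{crit}
Suppose that the three- and four-point functions of $\mathcal S$ are the same in $V$ and $V'$, and that $L$ and $\mathcal S$ strongly generate $V'$. Then $V\cong V'$.
\end{prop}

\begin{proof}
Let $M$ be the largest weight of $a_{(j)}b$ for $a,b\in\mathcal S$ and $j\ge0$, omitting $a_{(0)}a$, which skew-symmetry determines from the others. In the order of the list above, $M=14,14,6,14,4,7$. By Section 3, $\dim V_l=\dim V'_l$ for $l\le M$. Since $M$ is less than three times the least weight in $\mathcal S$, each such $V'_l$ has a basis of Virasoro descendants of vectors $\vac$, $a$, $a_{(j)}b$ with $j<0$.

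The inner products among descendants of $\vac$, $a$ and $a_{(j)}b$, for all $j$, are determined by $c$ and the three- and four-point functions. So the corresponding vectors of $V_l$ have the same nondegenerate Gram matrix and form a basis, and each $a_{(j)}b$ has the same coordinates in both algebras. Lemma \ref{ope} gives a subalgebra $U\subset V$ with a surjection $\varphi:U\to V'$.

Now $\chi_V-\chi_{V'}$ is the character of the Virasoro module $Z=(V/U)\oplus\ker\varphi$. In the boundary cases $Z=0$. In case (4), $Z$ vanishes up to weight $24$, so $U$ contains the strong generators of $V$. Then $U=V$ is simple and $Z=0$. In the other cases a nonzero $Z$ would have an irreducible highest weight subquotient. As $t$ is irrational, this has character $q^h/\prod(1-q^j)$ or $q^h(1-q^l)/\prod(1-q^j)$. Both have growth $1$, contradicting Lemma \ref{asym}.
\end{proof}

To verify strong generation we use the following observation. A generator of weight $l$ is redundant if $P_l=0$, or if $P_l$ is spanned by the projection of a vector $a_{(j)}a$ with $a\in\mathcal S$ and $j<0$.

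\subsection{Proof of isomorphisms number (4) and (5)}

Let $\mathcal S=\{A,B\}$, of weights $6$ and $8$, in either algebra. By \eqref{PiF4} there are no other primary vectors of weight at most $11$. Put
\[
\alpha=C_{AAA},\qquad\beta=C_{AAB},\qquad\gamma=C_{ABB},\qquad\zeta=C_{BBB}.
\]

\emph{Step 1: three equations.} For $(A,A,A,A)$, the second relation in \eqref{cross} becomes
\begin{equation}\label{I}
I_1\alpha^2+I_2\beta^2=R,\qquad I_1=-\frac{9(2c-1)(3c+286)(7c+68)}{10D},\quad I_2=\frac{8(193-c)}{17c+944},
\end{equation}
where $R$ depends only on $c$. We evaluate $R$ on the universal algebra $W^k(G_2)$, in which the term $\beta^2$ is absent. There \cite{FS,B+,KaW}
\[
\frac c6\,\alpha^2=\frac{400(c+2)(c+47)^2(13c+516)^2(c^2-388c+4)}{3(2c-1)(3c+46)(3c+286)(5c+3)(5c+22)(7c+68)(11c+232)},
\]
and so
\[
R=-\frac{720(c+47)(13c+516)(c^2-388c+4)}{c(3c+46)(5c+3)(5c+22)(11c+232)}.
\]

For $(A,A,A,B)$ all three expansions begin with $h=6$. By symmetry in the first three vectors,
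\begin{equation}\label{spanII}
z^{12}F/(1-z)\in\operatorname{span}\{y^3(1+y)^4,\ y^4(1+y)\}.
\end{equation}
This gives $\sigma_{10}=\frac{49}{34}\sigma_8+\frac{21}{13}\sigma_6$, that is,
\begin{equation}\label{II}
\beta(\gamma-\varrho\alpha)=0,\qquad\varrho=\frac{2(5c+3)(3c+46)(7c+1184)(17c+944)}{5(1592-49c)D}.
\end{equation}

For $(A,A,B,B)$ we have $z^{12}F=\sum_{j=0}^8p_jy^j$. Let $\tau_h$ be the coefficients of the expansion at $1$, which is that of $(B,A,A,B)$. Then $\tau_7=0$ and
\[
\sum_{i}p_{8-i}\,y^{-i}=z^{-4}\sum_{h\ge6}\tau_h(1-z)^{h-6}\,{}_2F_1(h-2,h-2;2h;1-z).
\]
Computing $p_3$ from both expansions gives
\[
\sigma_6-\tfrac29\sigma_4+\tfrac1{70}\sigma_2=-\tfrac4{91}\tau_6+\tfrac{433}{204}\tau_8-\tfrac{223}{171}\tau_9-\tfrac45\tau_{10}+\tau_{11}.
\]
On substituting the values of $b^h_l$ this becomes
\begin{equation}\label{III}
J_1\gamma^2-\alpha\gamma+J_2\beta^2=\frac{96(c^3-701c^2+121476c+22384)}{\Lambda},
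\end{equation}
where
{\small
\[
J_1=\frac{433c^2+9048c+69824}{4(17c+944)(3c+46)},\quad
J_2=-\frac{8(5c+3)(3c+46)(5c^3-26889c^2-495876c-427856)}{75D(7c+68)(2c-1)}.
\]}

\emph{Step 2: $\beta\ne0$.} Suppose that $\beta=0$. Then $[A_\lambda A]$ involves only descendants of $\vac$ and $A$. By \eqref{I} it coincides, up to the sign of $A$, with the bracket in $W^k(G_2)$, where $c=194-56/(k+4)-168(k+4)$. The discriminant $c^2-388c+4$ of this equation is not a rational square for either of our central charges. So $k$ is irrational and $W^k(G_2)$ is simple \cite{A07}. By Lemma \ref{ope} it is a subquotient of our algebra. This is impossible, since its growth is $2>g$.

\emph{Step 3: the correlation functions agree.} Now $\gamma=\varrho\alpha$, so \eqref{I} and \eqref{III} form a linear system for $\alpha^2$ and $\beta^2$. Its determinant is
\[
I_1J_2-I_2(J_1\varrho^2-\varrho)=\frac{12(5c+3)(3c+46)(13c+516)(35c-8)(c-388)(7c+209)}{125(c+2)^2(c+47)^2(49c-1592)^2}\ne0,
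\]
and its solution has
\[
\alpha^2=\frac{800(c+2)(c+47)^2(49c-1592)^2(c^2-2648c+784)}{\Lambda\,(11c+232)(17c+944)(35c-8)(7c+209)}\ne0 .
\]
After changing the signs of $A$ and $B$ if necessary, $\alpha$, $\beta$ and $\gamma$ are the same in $V$ and $V'$. Lemma \ref{count} with $(m_0,m_1,m_\infty)=(8,12,12)$ shows that the functions $(A,A,B,B)$ agree. Their coefficient $\sigma_8$ determines $\beta\zeta$, and hence $\zeta$. The same lemma with $(12,12,12)$ shows that all four-point functions of $\mathcal S$ agree.

\emph{Step 4: strong generation.} The algebra $V'$ has generators of weights $2,6,8,12$, and $\dim P_{12}=1$. So it suffices to show that $A_{(-1)}A$ has nonzero projection to $P_{12}$. If it does not, then for $(A,A,A,B)$ we have
\[
\sigma_h=\alpha\beta\big(b^6_{h-6}(66;68)+\varrho\,b^8_{h-8}(66;68)\big)\qquad\text{for all }h\le12,
\]
with $b^8_l=0$ for $l<0$. Take $\wp=389$ in case (4) and $\wp=3469$ in case (5), so that $c\equiv-63\bmod\wp$. At $c=-63$ the factors
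\[
13c+516,\quad7c+68,\quad c+2,\quad c+47,\quad2c-1,\quad595c-592,\quad(6-h_{2,3})(6-h_{3,2})
\]
of the Gram determinants of $M(c,6)$ up to level $6$ take the values $-303$, $-373$, $-61$, $-16$, $-127$, $-38077$, $883/48$. These are $\wp$-adic units. So are $\varrho$ and the factors $17c+944$, $3c+46$, $95c+434$ which accompany $c+63$ for $M(c,8)$ up to level $4$. The singular vector of $M(-63,8)$ is
\[
\xi=(9L_{-1}^4-228L_{-1}^2L_{-2}+282L_{-1}L_{-3}+1408L_{-2}^2-396L_{-4})v .
\]
The values $\Gamma_{66}(\xi)=2^8\cdot11\cdot31$ and $\Gamma_{68}(\xi)=12\cdot23\cdot373$ are units as well. By Lemma \ref{pole}, $\sigma_{12}/\alpha\beta$ is not $\wp$-integral, whereas $\sigma_h/\alpha\beta$ is $\wp$-integral for $h\le10$. But \eqref{spanII} expresses $\sigma_{12}$ as a $\wp$-integral combination of $\sigma_6,\sigma_8,\sigma_{10}$. This is a contradiction.

Proposition \ref{crit} now proves (4) and (5). \qed

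\subsection{Proof of isomorphisms number (6), (7) and (9)}

In cases (6) and (7) let $\mathcal S=\{B\}$ and $\zeta=C_{BBB}$. The third relation in \eqref{cross} shows that
\begin{equation}\label{B}
\frac{4(5c+3)(3c+46)(37c+11856)}{D'}\,\zeta^2
\end{equation}
is a fixed combination of the $b^0_l(88;88)$ with $l\le12$. The coefficient of $\zeta^2$ is nonzero, so we may assume that $\zeta$ is the same in $V$ and $V'$. The four-point functions then agree by Lemma \ref{count} with $(12,12,12)$.

\begin{lem}\label{nonzero}
For each row of the following table, let $a\in\mathcal S\subset V'$ have weight $\D$. Then $a_{(2\D-1-l)}a$ has nonzero projection to $P_l$.
\[
\begin{array}{ccccrl}
\text{case}&\D&l&(\mu,\nu)&\wp&K_h=(\mu-\nu)^2+4\mu\nu h\\ \hline
(6)&8&20&(3,11)&7013&K_8=1120\\
(6)&8&24&(5,7)&3571&K_8,K_{20}=1124,2804\\
(6)&8&30&(3,16)&1523&K_8,K_{20},K_{24},K_{28}=1705,4009,4777,5545\\
(7)&8&18&(4,7)&43997&K_8=905\\
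(9)&5&8&(3,5)&1021&K_5=304\\
(9)&5&12&(4,5)&2657&K_5,K_8=401,641
\end{array}
\]
\end{lem}

\begin{proof}
In each row $l=(\mu-1)(\nu-1)$, the number $\wp$ is prime, and $c\equiv c_{\mu,\nu}\bmod\wp$. The $K_h$ are listed for all $h<l$ with $P_h\ne0$. They are quadratic non-residues modulo $\wp$, with the exception of $641$ in the last row.

Modulo $\wp$, the equation $h=h_{r,s}$ reads $K_h\equiv(r\mu-s\nu)^2$. It has no solution with $rs\le l-h$, since in the exceptional case the right side is at most $256$. So $b^h_j(\D\D;\D\D)$ is $\wp$-integral whenever $P_h\neq0$, $h<l$ and $h+j\le l$.

The $c_{\mu',\nu'}$ with $(\mu'-1)(\nu'-1)\le l$ other than $c_{\mu,\nu}$ are incongruent to it, because $\wp>1000$. So $b^0_j$ is $\wp$-integral for $j<l$. Let $\xi=(L_{-1}^l+\cdots)v$ be the singular vector of level $l$ in $M(c_{\mu,\nu},0)$. It is $\wp$-integral. Indeed the usual proof that a nonzero singular vector involves $L_{-1}^l$ divides only by integers less than $2l$, and so is valid modulo $\wp$. By the Feigin--Fuchs formula \cite{FFu}, $\pm\Gamma_{\D\D}(\xi)$ is a product of factors $j^2(K_\D-j^2)/(\mu\nu)^2$ with $0<j<\mu\nu$, hence a unit. Lemma \ref{pole}, applied to the image of $\xi$ in the vacuum module, shows that $b^0_l(\D\D;\D\D)$ is not $\wp$-integral.

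Consider $(a,a,a,a)$, and let $\nu_h$ be the squared norm of the projection of $a_{(2\D-1-h)}a$ to $P_h$. It vanishes for odd $h$. By \eqref{span} all the $\sigma_h$ are $\wp$-integral provided those with $h\le4\D/3$ are. For $\D=5$ the latter come from the vacuum alone. For $\D=8$ they also involve $\nu_8=\zeta^2$. This is $\wp$-integral by \eqref{B}, since $37c+11856$ equals $8\cdot73\cdot97/7$ in case (6) and $20\cdot31\cdot251/23$ in case (7). Now
\[
\sigma_j=b^0_j+\sum_{h<j}\nu_hb^h_{j-h}+\nu_j .
\]
By induction $\nu_j$ is $\wp$-integral for $j<l$, and $\nu_l$ is not. In particular $\nu_l\ne0$.
\end{proof}

In case (6), $V'$ has generators of weights $2,8,12,14,18,20,24,30$. By \eqref{PiE8} and Lemma \ref{nonzero} all but the first two are redundant. In case (7) the generators have weights $2,6,8,10,12,14,18$, and in the same way only $L$ and $B$ are needed. Proposition \ref{crit} proves (6) and (7).

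In case (9) let $\mathcal S=\{A,B\}$, of weights $5$ and $8$. Here $C_{AAA}=C_{ABB}=0$. Put $\beta=C_{BAA}$ and $\zeta=C_{BBB}$. By Lemma \ref{count} with $(8,8,8)$ the functions $(A,A,A,A)$ agree, so we may assume that $\beta$ is the same in $V$ and $V'$. It is nonzero by Lemma \ref{nonzero}. As in Step 3 above, Lemma \ref{count} with $(8,12,12)$ shows that $\zeta$ is the same, and then $(12,12,12)$ gives equality of all four-point functions. Among the generators of $V'$, of weights $2,5,6,8,9,12$, those of weights $6$ and $9$ are redundant because $P_6=P_9=0$. The last is redundant by Lemma \ref{nonzero}. This proves (9). \qed

\subsection{Proof of isomorphisms number (8), (10), (11) and (12)}

In these cases $L$ and $\mathcal S$ strongly generate $V'$; for (11) we use $P_6=0$. In cases (10) and (12) the three-point function vanishes, and Lemma \ref{count} with $(5,5,5)$ applies.

In cases (8) and (11) we have $P_5=P_6=0$. For $a\in P_4$ let $a^2\in P_4$ be the projection of $a_{(3)}a$. Since
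\[
b^4_2(44;44)-\frac{20}9=-\frac{4(5c+22)}{9(c+24)}\ne0,
\]
the first relation in \eqref{cross} gives $\langle a^2,a^2\rangle=\lambda\langle a,a\rangle^2$, with $\lambda$ depending only on $c$. Its value is known from $W^k(B_2)$ \cite{Bou,B+,KaW}:
\[
\frac c4\,\lambda=\frac{54(c+24)(c^2-172c+196)}{(2c-1)(5c+22)(7c+68)}\ne0 .
\]
In case (8) this fixes $C_{aaa}$ up to sign. In case (11) choose isotropic vectors $e_\pm\in P_4$ with $\langle e_+,e_-\rangle=1$, and expand the identity for $a$ a general combination of them. We get
\[
C_{+++}C_{++-}=0,\qquad C_{+++}C_{+--}+C_{++-}^2=0,
\]
and the same with signs reversed. Hence $C_{++-}=C_{+--}=0$, and the remaining coefficient of the identity gives $C_{+++}C_{---}=2\lambda$. After rescaling $e_\pm$ we have $C_{+++}=C_{---}=\sqrt{2\lambda}$ in both algebras. In cases (8) and (11) the four-point functions now agree, by Lemma \ref{count} with $(7,7,7)$. Proposition \ref{crit} applies in all four cases. \qed

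\section{Completeness of the list}

Let $V$ be as in Theorem \ref{main} and suppose that $V\cong V'=W(\g',p'/u')$. Primes on symbols refer to $V'$. By Feigin--Frenkel duality \cite{FF,AFO} we may assume that the level of $V'$ is principal, so that
\[
N'=(p'-h^\vee_{\g'}+1)(u'-h_{\g'}+1).
\]
Since $V$ contains $V(c)$, its growth is at least $1$. In particular $\g'\ne A_1$. Also $V_1=0$ and $\dim V_2=1$.

\subsection{Orbits with extra generators of weight $1$ or $2$}

Suppose that $\mbo$ is not one of the first six orbits in \eqref{orbits}. If $\mbo$ is distinguished, the tables of \cite{Law} show that $\dim\wt V_2\ge2$, so $N\le2$.

If $\mbo$ is not distinguished then $\wt V_1\ne0$, and we claim that $N=1$. This is clear for even orbits, where $H=V$. For each $\mbo_u$ which is not even there is an admissible numerator $p_0$ with $N=1$; it appears in the table below. At that level some nonzero $a\in\wt V_1$ satisfies $a_{(1)}b=0$ for all $b\in\wt V_1$. But $a_{(1)}b$ is $k(a,b)$ plus a term independent of $k$, and $(\cdot,\cdot)$ is nondegenerate on $\wt V_1$. So $V_1\ne0$ for $p\ne p_0$, which proves the claim.

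The levels $p/u$ meeting these conditions, with the growth \eqref{growth} in brackets, are as follows.
\[
\begin{array}{ll}
G_2:&\frac41,\frac73,\frac76\,(0);\ \frac52\,(\frac25)\\[3pt]
F_4:&\frac91,\frac{13}2,\frac{13}4,\frac{13}6\,(0);\ \frac{10}3\,(\frac25);\ \frac97\,(\frac47);\ \frac{13}{10}\,(\frac45);\ \frac95\,(\frac85)\\[3pt]
E_6:&\frac{12}1,\frac{13}3,\frac{13}6\,(0);\ \frac{12}5\,(\frac25);\ \frac{12}7\,(\frac67);\ \frac{13}2\,(2)\\[3pt]
E_7:&\frac{18}1,\frac{18}7,\frac{19}2,\frac{19}6\,(0);\ \frac{18}5,\frac{19}{10}\,(\frac25);\ \frac{19}{12}\,(\frac12);\ \frac{18}{13}\,(\frac{10}{13});\ \frac{18}{11}\,(\frac{10}{11});\ \frac{19}3\,(1);\ \frac{19}8\,(\frac54)\\[3pt]
E_8:&\frac{30}1\text{ and }\frac{31}u\text{ for }u=2,3,4,5,6,8,10,12\ (0);\\[3pt]
&\frac{30}7\,(\frac47);\ \frac{31}{18}\,(\frac23);\ \frac{31}{14}\,(\frac67);\ \frac{30}{13}\,(\frac{12}{13});\ \frac{30}{19}\,(\frac{18}{19});\ \frac{31}9\,(\frac43);\ \frac{30}{11}\,(\frac{16}{11})
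\end{array}
\]
Six entries have $g\ge1$. For $E_6$ at $13/2$ and $E_7$ at $19/3$ there is an affine subalgebra of level $1$ \cite{AEM}, so $V_1\ne0$. For $F_4$ at $9/5$, $E_7$ at $19/8$ and $E_8$ at $31/9$, formula \eqref{first} gives $\dim V_2=4,3,3$. The remaining entry is case (11).

\subsection{The six remaining orbits}

Define $\phi$ by $\chi_V=\PE[\phi/(1-q)]$. By \eqref{first},
\[
\phi=e-q^N+O(q^{N+1})=e'-q^{N'}+O(q^{N'+1}).
\]
The error is $O(q^{N+2})$ for $E_7(a_1)$ and $E_8(a_2)$, and $O(q^{N'+2})$ for $\g'$ of type $B$, $C$ or $D$. This is because the second highest eigenspace of $x$ in $\g$, or $\g'$, then has dimension one. Let $d$ be the order of $e-e'$. One of the following holds:
\begin{itemize}
\item[(a)] $N=d<N'$ and $e-e'=q^d+\cdots$;
\item[(b)] $N'=d<N$ and $e-e'=-q^d+\cdots$;
\item[(c)] $N=N'<d$.
\end{itemize}

We first exclude (b). Comparing \eqref{orbits} with the degrees of $\g'$ leaves the following possibilities.
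\begin{itemize}
\item $N'=3$ in type $A$, or $N'=4$ in type $B$, $C$ or $D$. Then $g$ is one of $\frac\ell{\ell+3}$, $\frac12$, $\frac\ell{\ell+2}$, $\frac{2\ell}{2\ell+3}$, $\frac{2\ell}{2\ell+1}$, with $\ell$ the rank of $\g'$. So $g<1$.
\item $N'=5$ for $D_5$ or $E_6$, or $N'=7$ for $D_7$. Then $\{p',u'\}$ is $\{8,12\}$, $\{12,16\}$ or $\{12,18\}$, and these pairs are not coprime.
\item $\mbo=E_8(a_2)$, with $N'=6$ for $D_6$ or $N'=8$ for $D_8$. Then $p'u'=11\cdot12$ or $15\cdot17$, so $g=1$ or $24/17$. But $N\ge7$ forces $g\ge36/23$.
\item $\mbo=F_4(a_1)$, with $N'=5$ for $A_\ell$, $\ell\ge4$. The coefficient of $q^6$ in $\phi$ is at least $1$ for $V$. By \eqref{char} it is at most $0$ for $V'$.
\end{itemize}

So (a) or (c) holds, and $N\le d$. Comparing degrees again, $N$ is at most $5,6,9,15,12,6$ for the six orbits, in the order of \eqref{orbits}. Apart from those in Theorem \ref{main}, the levels satisfying these bounds and $g\ge1$ are the following, with $(N,g)$ in brackets.
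\[
\begin{array}{ll}
E_6(a_1):&\frac{16}9\,(5,\frac32),\ \frac{17}9\,(6,\frac{32}{17}),\ \frac{13}{11}\,(6,\frac{16}{11})\\[3pt]
E_8(a_4):&\frac{34}{15}\,(5,\frac{24}{17}),\ \frac{31}{17}\,(6,\frac{32}{17})\\[3pt]
E_7(a_1):&\frac{23}{14}\,(6,\frac{36}{23}),\ \frac{25}{14}\,(8,\frac{54}{25}),\ \frac{19}{17}\,(8,\frac{27}{17})\\[3pt]
E_8(a_2):&\frac{37}{20}\,(8,\frac{72}{37}),\ \frac{31}{23}\,(8,\frac{36}{23}),\ \frac{39}{20}\,(10,\frac{32}{13}),\ \frac{34}{21}\,(10,\frac{188}{119}),\ \frac{41}{20}\,(12,\frac{120}{41}),\ \frac{32}{23}\,(12,\frac{87}{46})\\[3pt]
E_8(a_1):&\frac{30}{29}\,(6,\frac{42}{29}),\ \frac{37}{24}\,(8,\frac{60}{37}),\ \frac{41}{24}\,(12,\frac{100}{41}),\ \frac{33}{26}\,(12,\frac{190}{143}),\\[3pt]
&\frac{32}{27}\,(12,\frac{25}{18}),\ \frac{31}{29}\,(12,\frac{50}{29}),\ \frac{43}{24}\,(14,\frac{120}{43}),\ \frac{36}{25}\,(14,\frac{26}{15})
\end{array}
\]

For $E_6(a_1)$ and $E_8(a_4)$ we must have $\g'=A_\ell$, and then $(\ell-c)/(\ell-g)=(p'-u')^2$. The five central charges are, in order, $-\frac{93}2$, $-\frac{1216}{17}$, $-\frac{128}{11}$, $-\frac{312}{17}$, $-\frac{1216}{17}$. Let $N=5$. In case (a) we have $\ell=3$, and the ratio is $33$ or $121/9$, not the square of an integer. In case (c) we have $g=3\ell/(\ell+5)$ with $\ell$ even, which is neither $3/2$ nor $24/17$. If $N=6$ then $\ell\ge5$, and the ratio is $1+1248/(17\ell-32)$ or $1+144/(11\ell-16)$. Neither is the square of an integer for $\ell\ge5$.

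For the other three orbits we use the fact that
\begin{equation}\label{int}
p'u'=12|\rho'|^2/(\ell-g)
\end{equation}
is an integer. Here $12|\rho'|^2=56,468,660,2394,2448,7440$ for $G_2,F_4,D_6,E_7,D_9,E_8$.

For $E_7(a_1)$ with $N=8$, or with $N=N'=6$, we must have $\g'=D_6$, and \eqref{int} is not an integer. There remains $23/14$ with $N'>6$ and $\g'$ of type $B$, $C$ or $D$. Lemma \ref{sym} gives $\chi_V/\wt\chi=1-q^6-q^7-2q^8-2q^9+\cdots$, so
\[
\phi=q^2+q^4+q^6+q^9+O(q^{10}).
\]
The value $N'=7$ would require $\g'=D_7$, which is impossible as above. So $N'\ge8$, and the term $q^9$ forces $\g'=D_9$. For $E_8(a_2)$ we also have $N'\ge8$, $\g'$ of type $B$, $C$ or $D$, and a term $q^9$ in $\phi$, so again $\g'=D_9$. In none of these cases is \eqref{int} an integer.

For $E_8(a_1)$, the condition $d\ge N$ leaves $\g'=G_2,F_4,E_7,E_8$ if $N=6$, the first three of these if $N=8$, and only $E_7$ if $N\ge12$. The number \eqref{int} is an integer only for $37/24$ and $G_2$. Then $V'=W(G_2,4/37)$, whose central charge is $-12660/37$, while that of $V$ is $-7620/37$.

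This completes the proof of Theorem \ref{main}. \qed

\end{document}
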